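# Sharp $A_\infty$ bounds for parabolic measure under $L^1$ Carleson conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bortz, Egert and Saari proved that if the squared $L^2$ oscillation of the coefficients of $\partial_t-\operatorname{div}A\nabla+B\cdot\nabla$ has small Carleson norm $\delta$, then the logarithm of the $A_\infty$ constant of parabolic measure is $O(\sqrt\delta)$. We prove the bound $O(\delta)$, with no smallness assumption on $\delta$. It suffices to control the $L^1$ oscillation of the coefficients, or the $L^2$ oscillation of a single vector field built from $B$ and the last row of $A$. We also obtain reverse Hölder inequalities with exponent $p'$ whenever $\log p>C(\sqrt\delta+\delta)$. Both bounds are optimal up to constants for every $\delta>0$, and $L^1$ cannot be replaced by $L^q$ with $q<1$.

## 1. Introduction

### 1.1. Setting

Let $n\ge2$. Points of $\mathbb R^{n+1}_+$ are written $(z,\lambda)$, with $z=(t,x)\in\mathbb R\times\mathbb R^{n-1}$ and $\lambda>0$. The operators $\nabla$ and $\operatorname{div}$ act in $(x,\lambda)$. We consider $\mathcal L=\partial_t-\operatorname{div}A\nabla+B\cdot\nabla$ with real measurable coefficients satisfying

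$$A\xi\cdot\xi\ge M^{-1}|\xi|^2,\qquad |A|\le M,\qquad \lambda|B|\le \frac1{4M}.\tag{1.1}$$

Put

$$Q_r(z)=z+(-r^2,r^2)\times(-r,r)^{n-1},\quad T_r(z)=Q_r(z)\times(0,r),\quad W_r(z)=Q_r(z)\times(r,2r).$$

We omit $z$ when it is $0$. Write $\langle f\rangle_E$ for the average of $f$ over $E$, and $\operatorname{osc}_q(f;E)=\langle|f-\langle f\rangle_E|^q\rangle_E^{1/q}$. For a function $a(z,r)\geq0$, let

$$\mathcal C(a)=\sup_{z,r}\frac1{|Q_r|}\int_{Q_r(z)}\int_0^r a(y,s)^2\,\frac{ds\,dy}s .$$

With $W=W_r(z)$ and $\mathbf b=A^Te_n+\lambda B$, define

$$\delta_q=\mathcal C\Big(\operatorname{osc}_q(A;W)+\langle|\lambda B|^q\rangle_W^{1/q}\Big)\quad(q=1,2),\qquad \delta_{\rm row}=\mathcal C\big(\operatorname{osc}_2(\mathbf b;W)\big).$$

Clearly $\delta_1\le\delta_2$ and $\delta_{\rm row}\le\delta_2$. The condition $\delta_2<\infty$ is the weak Dahlberg–Kenig–Pipher condition, and $\delta_2$ is comparable to the norm $\|\nu_{A,B}\|_{\mathcal C}$ of [BES1].

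Fix $z_0=(t_0,x_0)$ and $\rho>0$. Let $\omega$ be the parabolic measure with pole $X_\rho=(t_0+2\rho^2,x_0,2\rho)$. For a weight $k$, put

$$\mathcal E(k;Q)=\log\langle k\rangle_Q-\langle\log k\rangle_Q .$$

### 1.2. Previous results

The best quantitative result I know of is the main theorem of Bortz, Egert and Saari [BES1]. Suppose that $\sup\lambda|B|$ is sufficiently small and $\delta_2\le\delta<\delta_0(n,M)$. Then there is $\kappa=\kappa(\delta)$ such that $\omega$ has a density $k$ near $z_0$ and

$$\mathcal E(k;Q)\le C\sqrt\delta\qquad\text{for all parabolic cubes }Q\subset Q_{\rho/\kappa}(z_0).\tag{1.2}$$

This yields the bound $C\delta^{1/4}$ for the local BMO norm of $\log k$. The case of large $\delta_2$ is left in [BES1] as an expected result, for $B=0$ and without control of the constant.

The elliptic theory of [DLM1, BTZ, BES2] gives the same powers of $\delta$. It also gives $A_\infty$ for large $\delta_2$ when $B=0$, and it was extended to rough domains in [DLM2]. Under stronger, pointwise conditions on the coefficients, parabolic measure is known to be in $A_\infty$ for large Carleson norms [HL, DPP], and the Dirichlet problem is solvable in a prescribed $L^p$, $p\geq2$, for small norms [DH].

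### 1.3. New results

**Theorem 1.** *Assume (1.1) and $\min(\delta_1,\delta_{\rm row})\le\delta<\infty$. Then $\omega$ is absolutely continuous on $Q_{\rho/64}(z_0)$, and its density $k$ satisfies*

$$\mathcal E(k;Q_r(z))\le C\big(\delta+(r/\rho)^\gamma\big)\qquad\text{whenever }Q_r(z)\subset Q_{\rho/64}(z_0).$$

*The constants $C$ and $\gamma>0$ depend only on $n$ and $M$.*

Taking $\kappa=\max(128,\delta^{-1/\gamma})$ improves (1.2) in three ways.

1. The bound $\sqrt\delta$ becomes $\delta$.
2. The Carleson norm can be arbitrarily large, also in the presence of a drift.
3. The hypothesis is strictly weaker.

To see the last point, take $B=0$. Then $\delta_{\rm row}$ imposes nothing on the first $n-1$ rows of $A$. Also, $\delta_1<\infty$ whenever $A=I$ outside $S=\bigcup_{j\ge2}\{1<2^j\lambda<1+1/j\}$, whereas $\delta_2=\infty$ for $A=(1+1_S)I$.

Some term depending on $r/\rho$ is needed even for the heat equation. I do not claim that $\gamma$ is optimal.

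**Corollary 2.** *In the setting of Theorem 1 the following hold, with $C=C(n,M)$.*

*(i) If $d=\delta+(r/\rho)^\gamma$, then $\operatorname{osc}_1(\log k;Q_r(z))\le C(\sqrt d+d)$.*

*(ii) If $\log p>C(\sqrt\delta+\delta)$ and $p'=p/(p-1)$, then $\langle k^{p'}\rangle_Q^{1/p'}\le C(n,M,p,\delta)\langle k\rangle_Q$ for all parabolic cubes $Q\subset Q_{\rho/64}(z_0)$.*

The inequality in (ii) is the standard criterion for solvability of the $L^p$ Dirichlet problem. These results are sharp even within the class of operators in [BES1].

**Theorem 3.** *There is $c=c(n)>0$ with the following property. For every $\delta>0$ there are operators of each of the following two kinds, with $M=2$, $B=0$, and $A$ symmetric and independent of $t$.*

*(a) We have $\delta_2\le\delta$, and there is $z_0$ such that, for every $\rho$:*

- *$\mathcal E(k;Q)\ge c\delta$ for a sequence of cubes $Q$ shrinking to $z_0$;*
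- *$k^{p'}$ is not integrable near $z_0$ if $0<\log p\le c(\sqrt\delta+\delta)$.*

*(b) For a prescribed $q\in(0,1)$ we have $\mathcal C(\langle|A-I|^q\rangle_W^{1/q})\le\delta$, but $\omega$ is singular on $Q_{\rho/64}(z_0)$ for all $z_0$ and $\rho$.*

The proof also sharpens the small constant Fefferman–Kenig–Pipher theorem of [BES2, Theorem 1.1], which has $\varepsilon^{1/2}$ and $\varepsilon^{1/4}$ in the two bounds below. The second bound was conjectured in the remarks following that theorem.

**Theorem 4.** *Let $w$ be a doubling weight on $\mathbb R^n$ and let $\phi_s(x)=\pi^{-n/2}s^{-n}e^{-|x|^2/s^2}$. Suppose that $|\nabla\log(\phi_s*w)|^2s\,dx\,ds$ has Carleson norm $\varepsilon\le1$. Then*

$$\log[w]_{A_\infty}\le C\varepsilon,\qquad\|\log w\|_{BMO}\le C\sqrt\varepsilon,$$

*where $C$ depends only on $n$ and the doubling constant.*

### 1.4. Method

As in [DLM1, BTZ, BES1], we compare the Green function with $\lambda$ at every scale and pass to $\omega$ by the Riesz formula. There are two main new ingredients.

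- We freeze coefficients only to construct a solution close to $\lambda$. The error is estimated in $L^1$, where $L^2$ oscillations enter quadratically (Lemma 3.2).
- We differentiate $V-1-\log V$ along the scales, in place of $\log V$ as in [FKP, BES1, BES2]. This makes the localization errors quadratic (Lemma 4.1).

The special role of the last row is familiar from elliptic theory, see for example [Fe]. So is the use of $L^1$ mean oscillation in Schauder estimates [DK].

The boundary estimates we need in the presence of a drift are proved in Section 2. Unless stated otherwise, constants depend only on $n$, $M$, and the number $\Lambda$ introduced there.

## 2. Adjoint solutions

### 2.1. Preliminaries

We repeatedly use Hardy's inequality $\int_0^h f^2\lambda^{-2}\le4\int_0^h|f'|^2$ for $f(0)=0$. For functions with zero trace on $\{\lambda=0\}$ it gives

$$\|Bf\|_2\le(2M)^{-1}\|\nabla f\|_2.\tag{2.1}$$

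Thus the form of $\mathcal L$ is bounded on $H^1_0(\mathbb R^n_+)$, and bounded below by $\|\nabla f\|_2^2/(2M)$. Lions' theorem gives a positivity preserving evolution family of $L^2$ contractions, whose kernel is the Green function.

For $\Psi\in C_c^\infty(\mathbb R^{n+1})$, the solution with boundary data $\Psi(\cdot,0)$ that vanishes in the remote past is $\Psi-\mathcal L^{-1}\mathcal L\Psi$. Parabolic measure represents its value at the pole. Write $G=G(X_\rho,\cdot)$. For $\Psi$ supported before the pole, this gives the Riesz formula, as in [HL, BES1]:

$$\int\Psi\,d\omega=-\iint G\,\partial_t\Psi+(A^T\nabla G+BG)\cdot\nabla\Psi.\tag{2.2}$$

**From now on we reverse time.** This preserves all hypotheses, and the adjoint equation becomes

$$\partial_tv=\operatorname{div}F_v,\qquad F_v=A^T\nabla v+Bv.$$

For a box $D=Q\times(0,h)$, let $\mathcal S(D)$ be the space of weak solutions with $v,\nabla v\in L^2(D)$ and zero trace on $\{\lambda=0\}$. Nonlinear test functions are justified by Steklov averaging, as usual. We write $v^-=\max(-v,0)$.

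The drift is bounded on Whitney regions after rescaling, so the classical interior estimates [AS] apply.

**(I1)** Solutions are continuous. For $w=|v|$ or $w=v^-$, the value $w(z,\lambda)$ is at most $C$ times the average of $w$ over any parabolic cylinder in $D$ centered at $(z,\lambda)$ of radius at most $\lambda/2$.

**(I2)** Suppose that $v\ge0$ in an open box, $K$ and $K'$ are compact subsets of it, and $K'$ is strictly later than $K$. Then $\sup_Kv\le C\inf_{K'}v$. The constant depends on the configuration only up to parabolic scaling and translation in $z$.

If only $v\ge-m$ with $m>0$, then (I2) applies to $v+2m$. Indeed, this function solves the equation with drift $Bv/(v+2m)$, whose length is at most $|B|$.

Let $v\in\mathcal S(D)$ and $w\in\{v,v^-\}$. Let $\zeta$ be Lipschitz and vanish near the top and the spatial sides of $D$. With $f=w\zeta$,

$$F_w\cdot\nabla(w\zeta^2)=(A^T\nabla f+Bf-wA^T\nabla\zeta)\cdot(\nabla f+w\nabla\zeta).$$

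Testing with $w\zeta^2$ and using (2.1) therefore gives

$$\frac d{dt}\int w^2\zeta^2+c\int|\nabla(w\zeta)|^2\le C\int w^2\big(|\nabla\zeta|^2+|\zeta\partial_t\zeta|\big).\tag{2.3}$$

In particular, for $s<s'$ and $\eta>0$,

$$\|w\|_{L^2(T_s\cap\{\lambda<\eta\})}\le\eta\|\nabla w\|_{L^2(T_s)}\le\frac{C\eta}{s'-s}\|w\|_{L^2(T_{s'})}.\tag{2.4}$$

**Lemma 2.1.** *(a) If $v\in\mathcal S(T_2)$, then $\|v\|_{L^2(T_1)}+\|\nabla v\|_{L^2(T_1)}\le C\|v\|_{L^1(T_2)}$.*

*(b) Let $0\le u\in\mathcal S(D)$, where $D=Q\times(0,h)$. Let $D'=Q'\times(0,h')$ with $Q'\Subset Q$ and $h'<h$. If $Y\in D$ is strictly later than $\overline{D'}$, then $\|u\|_{L^2(D')}\le Cu(Y)$, where $C$ also depends on the configuration.*

*Proof.* Suppose that $|v|\le\Gamma\lambda^{-N}$ on $T_{3/2}$. Taking $\eta=c(s'-s)$ in (2.4) gives

$$\|v\|_{L^2(T_s)}\le\tfrac12\|v\|_{L^2(T_{s'})}+C_N\Gamma(s'-s)^{-N}\qquad(\tfrac54\le s<s'\le\tfrac32).$$

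The standard iteration lemma yields $\|v\|_{L^2(T_{5/4})}\le C_N\Gamma$. By (I1) we can take $N=n+2$ and $\Gamma=C\|v\|_{L^1(T_2)}$. Together with (2.4), this proves (a).

For (b), choose $r$ so small that, for all $z\in Q'$, the box $T_{10r}(z)$ lies in $D$ and is earlier than $Y$. By (I2), $u(t,x,\lambda)\le Cu(t+\lambda^2,x,2\lambda)$. Iterating until the height lies in $[2r,4r)$, and using (I2) once more, gives $u\le C(r/\lambda)^Nu(Y)$ on $T_{2r}(z)$. The first paragraph now bounds $\|u\|_{L^2(T_r(z))}$. On $D'\cap\{\lambda\ge r\}$ we use (I2) directly. ∎

### 2.2. Backward Harnack inequality

Let $P^\pm=(\pm9,0,1)$. Call $u$ *admissible* if

$$0\le u\in\mathcal S(T_4),\qquad u(P^-)>0,\qquad u(P^+)\le\Lambda u(P^-).$$

For such $u$, put $m(z,r)=\langle u^2\rangle_{T_r(z)}^{1/2}$. The choice of scale in the next proof follows Fabes and Safonov [FS].

**Lemma 2.2.** *If $u$ is admissible, $z\in Q_1$, $r\le1$ and $0<\eta<1$, then*

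$$m(z,r)\le C_\eta\inf_{T_r(z)\cap\{\lambda\ge\eta r\}}u.$$

*In particular, $m(z,r)\approx m(z,r/2)$.*

*Proof.* Write $z=(t,x)$, $m(s)=m(z,s)$ and $P_s=(t-2s^2,x,s)$. By (I2) it suffices to show that $m(r)\le Cu(P_r)$. Also by (I2), $u(P_{2s})\le2^Nu(P_s)$ for some $N=N(n,M)$.

Choose $s$ maximizing $s^{-N}m(s)$ among the numbers $2^jr\le1$ with $j\ge0$. It is enough to prove $m(s)\le Cu(P_s)$, for then

$$m(r)\le(r/s)^Nm(s)\le C(r/s)^Nu(P_s)\le Cu(P_r).$$

Let $K=K(n,M)$ be a large power of $2$, chosen below. If $Ks>1$, then Lemma 2.1(b) and (I2) give

$$m(s)\le Cu(P^+)\le C\Lambda u(P^-)\le Cu(P_s).$$

If $Ks\le1$, translate and rescale so that $z=0$ and $s=1$. By maximality, $m(K)\le K^Nm(1)$. Use (2.3) with $\zeta=(e^{-|(x,\lambda)|}-e^{-K/2})_+$, which satisfies $|\nabla\zeta|^2\le2\zeta^2+2e^{-K}$ on its support. Apply Gronwall's inequality from a time in $(-4,-3)$ to a time in $(-1,1)$, and average over both times. This gives

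$$m(1)^2\le C\int_{-4}^{-3}\!\int u^2\zeta^2+Ce^{-K}K^{n+2+2N}m(1)^2,$$

with $C$ independent of $K$. Fix $K$ so that the last term can be absorbed. By Lemma 2.1(b), the remaining term is at most $Cu(-2,0,1)^2=Cu(P_1)^2$. ∎

### 2.3. Boundary comparison

The next proof adapts the argument of De Silva and Savin [DS]. Let

$$H=(-\tfrac34,-\tfrac12)\times(-\tfrac12,\tfrac12)^{n-1}\times(\tfrac14,\tfrac12).$$

**Lemma 2.3.** *If $h,v\in\mathcal S(T_1)$ and $h\ge0$, then $\langle h\rangle_H|v|\le C\langle|v|\rangle_{T_1}\,h$ on $T_{1/4}$.*

*Proof.* Fix $z$. Say that $f\in\mathcal S(T_r(z))$ has property $P(r,\mu)$ if

$$f\ge\mu\ \text{ on }T_r(z)\cap\{\lambda\ge\eta r\},\qquad\langle(f^-)^2\rangle_{T_r(z)}^{1/2}\le\epsilon\mu.$$

We claim that $P(r,\mu)$ implies $P(r/2,a\mu)$ for suitable $a,\eta,\epsilon\in(0,1/10)$ depending only on $n$ and $M$.

Normalize $z=0$ and $r=\mu=1$. By (I1), $f\ge-C_\eta\epsilon$ on $T_{3/4}\cap\{\lambda>\eta/4\}$. Let $(t,x,\lambda)\in T_{1/2}$ with $\eta/2\le\lambda<\eta$. Then $f(t-\lambda^2,x,2\lambda)\ge1$. Applying (I2) to $f+2C_\eta\epsilon$ in $Q_{2\lambda}(t,x)\times(\lambda/2,3\lambda)$ gives

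$$f(t,x,\lambda)\ge2a-2C_\eta\epsilon,$$

where $a>0$ does not depend on $\eta$ or $\epsilon$. Since $f^-$ vanishes for $\lambda\geq\eta$, (2.4) gives $\langle(f^-)^2\rangle_{T_{1/2}}^{1/2}\le C\eta\epsilon$. Choose $\eta$ with $C\eta\le a$, and then $\epsilon$ with $2C_\eta\epsilon\le a$. This proves the claim.

By iteration, $P(r,\mu)$ with $\mu>0$ implies $f>0$ on $\{z\}\times(0,r)$. We may assume that both averages in the lemma are nonzero. By (I2), (I1) and Lemma 2.1(a), the functions

$$f=C_1h/\langle h\rangle_H\pm c_1v/\langle|v|\rangle_{T_1}$$

have property $P(1/4,1)$ at every $z\in Q_{1/4}$, if $C_1$ is large and $c_1$ is small. Hence they are positive on $T_{1/4}$. ∎

**Lemma 2.4.** *There is $\gamma_0>0$ with the following property. If $u$ is admissible, $z\in Q_1$, $r\le1$ and $v\in\mathcal S(T_r(z))$, then there is $L\in\mathbb R$ such that*

$$|v-Lu|\le C\sigma^{\gamma_0}\frac{\langle|v|\rangle_{T_r(z)}}{m(z,r)}\,u\quad\text{on }T_{\sigma r}(z),\qquad0<\sigma\le\tfrac14.$$

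*Proof.* Lemmas 2.2 and 2.3 give $|v/u|\le C\langle|v|\rangle_{T_r(z)}/m(z,r)$ on $T_{r/4}(z)$.

Suppose that $c_1u\le v\le c_2u$ on $T_s(z)$. By Lemma 2.2, one of the functions $v-c_1u$ and $c_2u-v$ has average at least $c(c_2-c_1)m(z,s)$ over the rescaled copy of $H$. By Lemma 2.3, that function is at least $c'(c_2-c_1)u$ on $T_{s/4}(z)$. Thus $\sup(v/u)-\inf(v/u)$ decreases by a fixed factor from $T_s(z)$ to $T_{s/4}(z)$. Iterate. ∎

### 2.4. Boundary flux

For $v\in\mathcal S(Q\times(0,h))$ and $\psi\in C_c^\infty(Q)$, define

$$\omega_v(\psi)=\iint v\,\partial_t\Psi-F_v\cdot\nabla\Psi,$$

where $\Psi\in C_c^\infty(Q\times(-h,h))$ extends $\psi$. Since $F_v\in L^2$, this does not depend on the extension. After time reversal, (2.2) says that $\omega=\omega_G$. By Lemma 2.1(a),

$$|\omega_v(\psi)|\le C\|\psi\|_{C^1}\|v\|_{L^1(T_1)}\qquad\big(v\in\mathcal S(T_1),\ \psi\in C_c^\infty(Q_{1/2})\big).\tag{2.5}$$

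**Lemma 2.5.** *If $u\ge0$, then $\omega_u$ is a nonnegative measure. If $u$ is admissible, then*

$$\omega_u(Q_r(z))\approx r^nm(z,r)\qquad(z\in Q_1,\ r\le\tfrac14).$$

*Proof.* Let $\zeta=\psi(z)\chi(\lambda)$, where $\chi\geq0$ is a nonincreasing cutoff equal to $1$ near $0$. For $\epsilon>0$ put

$$g=\log(1+u/\epsilon),\qquad J=\frac{F_u}{u+\epsilon}=A^T\nabla g+\frac{Bu}{u+\epsilon},\qquad\Gamma=\|\zeta\nabla g\|_2.$$

Testing the equation with $\zeta^2(\epsilon^{-1}-(u+\epsilon)^{-1})$, which has zero trace, gives

$$\epsilon^{-1}\omega_u(\psi^2)=\iint\zeta^2J\cdot\nabla g-2\zeta J\cdot\nabla\zeta+2g\zeta\,\partial_t\zeta.$$

Hardy's inequality remains valid with the nonincreasing weight $\chi^2$, by the layer cake formula. So $\|\zeta g/\lambda\|_2\le2\Gamma$. Since $u/(u+\epsilon)\le g$, we obtain

$$\epsilon^{-1}\omega_u(\psi^2)\ge\frac{\Gamma^2}{2M}-C_\zeta\Gamma.\tag{2.6}$$

The right side is bounded below independently of $\epsilon$. Letting $\epsilon\to0$ gives $\omega_u(\psi^2)\ge0$. Any nonnegative test function $\phi$ is the limit as $\eta\downarrow0$ of $(\psi_0\sqrt{\phi+\eta})^2$, where $\psi_0$ is a cutoff equal to $1$ on its support. Hence $\omega_u\ge0$.

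The upper bound follows from (2.5) and Lemma 2.2. For the lower bound, rescale to $z=0$ and $r=1$. Take $0\le\zeta\le1$ with $\psi\in C_c^\infty(Q_1)$ and $\zeta=1$ on $T_{1/2}$. If $\epsilon>\omega_u(Q_1)$, then (2.6) gives $\Gamma\le C$, and so $\|g\|_{L^2(T_{1/2})}\le C$. Thus $u\le C\epsilon$ at some point of $T_{1/2}\cap\{\lambda\ge1/4\}$. Lemma 2.2 gives $m(0,1)\le C\epsilon$. ∎

## 3. Flatness of positive solutions

From here through Section 5, assume $\min(\delta_1,\delta_{\rm row})\le\delta$. With $T=T_r(z)$, put

$$\tau(z,r)=\min\big\{\operatorname{osc}_1(A;T)+\langle|\lambda B|\rangle_T,\ \operatorname{osc}_2(\mathbf b;T)\big\}.$$

Note that $\tau\le C(M)$, however large $\delta$ is.

**Lemma 3.1.** *We have $\sup\tau^2+\mathcal C(\tau)\le C\delta$.*

*Proof.* For $q=2$ this type of estimate is in [DLM1]. Let $q\in\{1,2\}$, let $f$ be bounded, and put

$$a(y,r)=\operatorname{osc}_q(f;W_r(y)),\quad U(y,r)=Q_r(y)\times(r/4,r),\quad\tilde a(y,r)=\operatorname{osc}_q(f;U(y,r)).$$

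Cover $U(y,r)$ by a connected family of boundedly many much smaller boxes, in which neighbors overlap in a fixed proportion. Each small box lies in $W_{r'}(y')$ for a set of $(y',r')$ of measure comparable to $r^{n+2}$, with $r'\approx r$. Chaining averages gives

$$\tilde a(y,r)^2\le C\langle a^2\rangle_{Q_{3r}(y)\times(r/10,2r)}.$$

Hence $\sup\tilde a^2+\mathcal C(\tilde a)\le C\,\mathcal C(a)$.

Let $U_j(y)=U(y,2^{-j}r)$. For $y\in Q_r(z)$, consecutive members of the chain $U_0(z),U_0(y),U_1(y),\dots$ overlap in a fixed proportion. Therefore

$$\big\langle|f-\langle f\rangle_{U_0(z)}|^q\big\rangle_{U_j(y)}^{1/q}\le C\tilde a(z,r)+C\sum_{i\le j}\tilde a(y,2^{-i}r).$$

By Fubini's theorem, $\langle g\rangle_{T_r(z)}\le C\sum_{j\geq0}2^{-j}\big\langle\langle g\rangle_{U_j(\cdot)}\big\rangle_{Q_r(z)}$ for $g\ge0$. The inequalities of Jensen and Cauchy–Schwarz now give

$$\operatorname{osc}_q(f;T_r(z))^2\le C\tilde a(z,r)^2+C\sum_{i\ge0}(i+1)2^{-i}\big\langle\tilde a(\cdot,2^{-i}r)^2\big\rangle_{Q_r(z)}.$$

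So both the supremum of the left side and its Carleson averages are at most $C\,\mathcal C(a)$. Apply this to $(f,q)=(A,1)$ and $(\mathbf b,2)$. The same argument, without subtracting averages, treats $\langle|\lambda B|\rangle_T$. ∎

**Lemma 3.2.** *Let $\tau=\tau(0,1)$. There is $0\le h\in\mathcal S(T_1)$ such that*

$$\|h-\lambda\|_{L^1(T_1)}\le C\tau,\qquad|\omega_h(\psi)|\le C\tau\|\psi\|_{C^2}$$

*for all $\psi\in C_c^\infty(Q_1)$ with $\int\psi=0$.*

*Proof.* Write $T_1=(-1,1)\times\Sigma$. All norms and averages are over $T_1$. Put $A_0=\langle A\rangle$ and $\mathbf b_0=\langle\mathbf b\rangle$. By (2.1) and Lions' theorem, there is $v\in L^2(-1,1;H_0^1(\Sigma))$ with

$$\partial_tv-\operatorname{div}F_v=\operatorname{div}(\mathbf b-\mathbf b_0),\qquad v(-1)=0,\qquad\|\nabla v\|_2\le C\operatorname{osc}_2(\mathbf b).$$

Since $F_\lambda=\mathbf b$, the function $h=\lambda+v$ belongs to $\mathcal S(T_1)$. Its negative part has zero initial and lateral values, so testing with $h^-$ shows that $h\ge0$.

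Write

$$F_h=\mathbf b_0+A_0^T\nabla v+Y,\qquad Y=(\mathbf b-\mathbf b_0)+(A-A_0)^T\nabla v+Bv.$$

By the inequalities of Cauchy–Schwarz and Hardy,

$$\|Y\|_1\le C\operatorname{osc}_1(\mathbf b)+C\big(\operatorname{osc}_2(A)+\|\lambda B\|_2\big)\operatorname{osc}_2(\mathbf b).$$

Since $A$ and $\lambda B$ are bounded, the right side is at most $C\operatorname{osc}_2(\mathbf b)$. It is also at most $C(\operatorname{osc}_1(A)+\|\lambda B\|_1)$, because

$$\operatorname{osc}_2(\mathbf b)^2+\operatorname{osc}_2(A)^2+\|\lambda B\|_2^2\le C\big(\operatorname{osc}_1(A)+\|\lambda B\|_1\big).$$

Thus $\|Y\|_1\le C\tau$.

We estimate $v$ by duality. Given $g\in C_c^\infty(T_1)$ with $|g|\le1$, solve $-\partial_t\phi-\operatorname{div}A_0\nabla\phi=g$ with zero lateral values and $\phi=0$ for $t\geq1$. The barriers $\frac M2(1-x_i^2)$ and $\frac M2\lambda(1-\lambda)$ give $|\phi|\le C\operatorname{dist}(\cdot,\partial\Sigma)$. The interior gradient estimate for constant coefficients then gives $|\nabla\phi|\le C$ throughout $T_1$. Since $\partial_tv-\operatorname{div}A_0^T\nabla v=\operatorname{div}Y$,

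$$\Big|\iint vg\Big|=\Big|\iint Y\cdot\nabla\phi\Big|\le C\tau.$$

Hence $\|v\|_1\le C\tau$. Finally, take $\Psi=\psi(z)\chi(\lambda)$ with a fixed cutoff $\chi$. Since $v$ has zero trace, integration by parts gives

$$\omega_h(\psi)=(\mathbf b_0\cdot e_n)\int\psi+\iint v\,(\partial_t\Psi+\operatorname{div}A_0\nabla\Psi)-\iint Y\cdot\nabla\Psi.$$

The second estimate follows. ∎

For admissible $u$, $z\in Q_1$ and $r\le1$, define

$$\beta(z,r)=\min_{c\in\mathbb R}\frac1r\langle|\lambda-cu|\rangle_{T_r(z)}\le\frac12.$$

We use the dilations $\psi_s(t,x)=s^{-n-1}\psi(t/s^2,x/s)$.

**Lemma 3.3.** *There is $\sigma\in(0,1/4)$ such that*

$$\beta(z,\sigma r)\le\tfrac12\beta(z,r)+C\tau(z,r).\tag{3.1}$$

*Moreover, if $\psi\in C_c^\infty(Q_1)$ has integral zero and $s\le1/2$, then*

$$|\psi_s*\omega_u(z)|\le C\|\psi\|_{C^2}\,(\beta+\tau)(z,2s)\,\frac{m(z,s)}s.\tag{3.2}$$

*Proof.* Translate, rescale and normalize so that $z=0$, $r=1$ and $m(0,1)=1$. Abbreviate $\beta=\beta(0,1)$ and $\tau=\tau(0,1)$. Let $c$ attain the minimum in $\beta$, and let $h$ be given by Lemma 3.2. Then

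$$\langle|h-cu|\rangle_{T_1}\le\beta+C\tau.\tag{3.3}$$

Let $\sigma$ be small, and suppose first that $\tau\le\sigma^{n+3}$. Then $\langle h\rangle_H\ge1/4$, so Lemma 2.3 gives $u\le Ch$ on $T_{1/4}$. Consequently

$$\langle u\rangle_{T_\sigma}\le C(\sigma+\sigma^{-n-2}\tau)\le C\sigma.$$

Lemma 2.4, applied to $h-cu$, gives $c'$ with $|h-c'u|\le C\sigma^{\gamma_0}(\beta+\tau)u$ on $T_\sigma$. Therefore

$$\beta(0,\sigma)\le\sigma^{-1}\big\langle|\lambda-h|+|h-c'u|\big\rangle_{T_\sigma}\le C\sigma^{-n-3}\tau+C\sigma^{\gamma_0}(\beta+\tau),$$

with $C$ independent of $\sigma$. Fixing $\sigma$ with $C\sigma^{\gamma_0}\le1/2$ proves (3.1) in this case. If $\tau>\sigma^{n+3}$, then (3.1) follows from $\beta(0,\sigma)\le1/2$.

For (3.2), by scaling and Lemma 2.2 it suffices to show that

$$|\omega_u(\psi)|\le C(\beta+\tau)\|\psi\|_{C^2}$$

for $\psi\in C_c^\infty(Q_{1/2})$ with integral zero. If $\beta\ge1/4$, this follows from (2.5). Otherwise $|c|\ge\langle|cu|\rangle_{T_1}\ge\frac12-\beta\ge\frac14$. In that case write $c\,\omega_u=\omega_h-\omega_{h-cu}$, and use Lemma 3.2, (2.5) and (3.3). ∎

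Define $\gamma$ by $\sigma^\gamma=1/4$. Iterating (3.1) up to the unit scale and applying Cauchy–Schwarz gives

$$\beta(y,s)^2\le Cs^\gamma+C\sum_{j\ge1}2^{-j}\tau(y,\sigma^{-j}s)^2 .$$

The Carleson averages of $\tau(y,\sigma^{-j}s)^2$ are at most $\mathcal C(\tau)+j\log(1/\sigma)\sup\tau^2$. By Lemma 3.1 this is at most $C(1+j)\delta$. Hence $a(y,s)=(\beta+\tau)(y,2s)$ satisfies $a\le C$ and, for $Q_r(z)\subset Q_{1/16}$,

$$\sup_{Q_{2r}(z)\times(0,r]}a^2+\frac1{|Q_r|}\int_{Q_{2r}(z)}\int_0^ra^2\,\frac{ds\,dy}s\le C(\delta+r^\gamma).\tag{3.4}$$

## 4. A linear estimate for weights

Let $\Phi(y)=y-1-\log y\geq0$, with $\Phi(0)=\infty$. For every $c>0$,

$$\mathcal E(k;Q)=\big\langle\Phi(k/\langle k\rangle_Q)\big\rangle_Q\le\langle\Phi(k/c)\rangle_Q.\tag{4.1}$$

Since $|\log y|\le C(\sqrt{\Phi(y)}+\Phi(y))$, we also have

$$\operatorname{osc}_1(\log k;Q)\le C\big(\sqrt{\mathcal E(k;Q)}+\mathcal E(k;Q)\big).\tag{4.2}$$

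In the next lemma, $\nu_1,\dots,\nu_n\in\{1,2\}$ and $Q_r=\prod_j(-r^{\nu_j},r^{\nu_j})$.

**Lemma 4.1.** *Let $V>0$ and $Z_1,\dots,Z_n$ be smooth on $Q_2\times(0,1]$, and suppose that*

$$s\partial_sV=-\sum_js^{\nu_j}\partial_jZ_j,\qquad|Z_j|+s^{\nu_j}|\partial_jV|\le aV.$$

*Assume that $V(0,1)=1$, that $a_*:=\sup a\le K$, and that $\int_{Q_2}V(\cdot,s)\le K$ for all $s$. If $V(\cdot,s)\to k$ almost everywhere as $s\to0$, then*

$$\int_{Q_1}\Phi(k)\le C(n,K)\Big(a_*^2+\int_{Q_2}\int_0^1a^2\,\frac{ds\,dy}s\Big).$$

*Proof.* Fix $\xi\in C_c^\infty(Q_2)$ with $0\le\xi\le1$ and $\xi=1$ on $Q_1$. Put $I(s)=\int\xi^2\Phi(V(\cdot,s))$. We have $|\log V(\cdot,1)|\le Ca_*$ on $Q_2$, and $\Phi$ vanishes to second order at $1$. So $I(1)\le Ca_*^2$.

Integration by parts gives

$$sI'(s)=\sum_j\int\xi^2\,\frac{s^{\nu_j}\partial_jV}V\,\frac{Z_j}V+2\sum_js^{\nu_j}\int\xi\,\partial_j\xi\,(V-1)\frac{Z_j}V .$$

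The first sum is bounded in absolute value by $C\int_{Q_2}a^2$. For the second, note that $(\sqrt y-1)^2\le\Phi(y)$, because $\log y\le2(\sqrt y-1)$. By Cauchy–Schwarz,

$$\int\xi|V-1|\le I(s)^{1/2}\Big(\int_{Q_2}(\sqrt V+1)^2\Big)^{1/2}\le CI(s)^{1/2}.$$

Since $s^{\nu_j}\le s$, it follows that

$$|I'(s)|\le\frac Cs\int_{Q_2}a(y,s)^2\,dy+Ca_*^2+I(s).$$

Gronwall's inequality, starting from $s=1$, gives the asserted bound for every $I(s)$. Fatou's lemma completes the proof. ∎

**Proof of Theorem 4.** By translation and scaling it suffices to treat the unit ball, and we may assume $\phi_1*w(0)=1$. Take $\nu_j=1$ and $V=\phi_s*w$. Since $s\partial_sV=\frac12s^2\Delta V$, we can take

$$Z_j=-\tfrac12s\,\partial_jV,\qquad a=2s|\nabla\log V|.$$

By [BES2, Lemma 3.3], $s|\nabla\log V|\le C\sqrt\varepsilon$ everywhere, with $C$ depending only on $n$ and the doubling constant. Doubling also gives $\int_{Q_2}V(\cdot,s)\le C\int e^{-|y|}w(y)\,dy\le C$ for $s\le1$. Lemma 4.1 yields $\int_{Q_1}\Phi(w)\le C\varepsilon$. Now apply (4.1) and (4.2) on the unit ball. ∎

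## 5. Proofs of Theorem 1 and Corollary 2

**Proposition 5.1.** *If $u$ is admissible, then $\omega_u$ is absolutely continuous on $Q_{1/16}$. Its density satisfies $\mathcal E(k;Q_r(z))\le C(\delta+r^\gamma)$ whenever $Q_r(z)\subset Q_{1/16}$.*

*Proof.* Let $k$ be the density of the absolutely continuous part of $\omega_u$. Fix an even function $0\le\varphi\in C_c^\infty(Q_1)$ with integral $1$ that is positive on $\overline{Q_{1/2}}$. With $\nu=(2,1,\dots,1)$, put

$$V(\cdot,s)=\varphi_s*\omega_u,\qquad Z_j(\cdot,s)=\nu_j\,(z_j\varphi)_s*\omega_u.$$

Direct differentiation gives $s\partial_sV=-\sum_js^{\nu_j}\partial_jZ_j$ and $s^{\nu_j}\partial_jV=(\partial_j\varphi)_s*\omega_u$. Also, $V(\cdot,s)\to k$ almost everywhere, by Lebesgue's differentiation theorem.

Lemmas 2.2 and 2.5 give $V(y,s)\approx m(y,s)/s$. The kernels $z_j\varphi$ and $\partial_j\varphi$ have integral zero, so (3.2) gives

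$$|Z_j|+s^{\nu_j}|\partial_jV|\le CaV,$$

with $a$ as in (3.4). Put $c=V(z,r)$. For $s\le r$,

$$\int_{Q_{2r}(z)}V(\cdot,s)\le\omega_u(Q_{3r}(z))\le Cc|Q_r|.$$

After rescaling, Lemma 4.1 applies to $V/c$ with $K$ independent of $\delta$. Together with (3.4), it gives

$$\langle\Phi(k/c)\rangle_{Q_r(z)}\le C(\delta+r^\gamma).$$

By (4.1), this is the asserted estimate.

It remains to exclude a singular part. Jensen's inequality gives $\Phi(\langle k\rangle_{Q_r(z)}/c)\le C(\delta+1)$. Hence $c\le C_\delta\langle k\rangle_{Q_r(z)}$, and so

$$\omega_u(Q_{3r}(z))\le C_\delta\int_{Q_r(z)}k.$$

Let $E\subset Q_{1/16}$ be compact and Lebesgue null. For small $r$, choose a maximal disjoint family of cubes $Q_r(z_i)$ with $z_i\in E$. The cubes $Q_{3r}(z_i)$ cover $E$. Thus $\omega_u(E)$ is at most $C_\delta$ times the integral of $k$ over the $r$-neighborhood of $E$, which tends to $0$ with $r$. ∎

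**Proof of Theorem 1.** Normalize $z_0=0$ and $\rho=4$. After time reversal the pole is $(-32,0,8)$, and $0\le G\in\mathcal S(T_4)$.

Interior boundedness at the pole and $L^2$ contractivity give $\|G(t,\cdot)\|_2\le C$ for $t\ge-31$. So $G(P^+)\le C$ by (I1).

By comparison, $G$ dominates the Green function of the cylinder over $(-1,1)^{n-1}\times(1/2,9)$, where $|B|\le1$. Aronson's lower bound [Ar] states that such a Green function is bounded below, at interior points with a given positive time separation, in terms of the coefficient bounds and the geometry only. Thus $G(P^-)\ge c(n,M)$.

So $G$ is admissible with $\Lambda=\Lambda(n,M)$. Since $\omega=\omega_G$, Proposition 5.1 applies. ∎

*Remark.* Positive time-independent solutions vanishing on the boundary are admissible with $\Lambda=1$. So Proposition 5.1 gives the same improvement for elliptic measure in the half-space. In particular, the elliptic Poisson kernel with pole at infinity studied in [BTZ, BES2] satisfies $\sup_Q\mathcal E(k;Q)\le C\min(\delta_1,\delta_{\rm row})$.

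**Proof of Corollary 2.** Part (i) follows from (4.2). For (ii), consider a cube $Q$ on all of whose subcubes $\mathcal E\le Cd$.

If $d\le d_0(n,M)$, then (4.2) and the John–Nirenberg inequality give a reverse Hölder inequality on $Q$ with exponent $c/\sqrt d\ge2$. The conjugate exponent is at most $e^{C\sqrt d}$.

If $d>d_0$, we follow Coifman and Fefferman [CF]. By (4.1) and Chebyshev's inequality, $k>\theta\langle k\rangle_{Q'}$ on at least half of each subcube $Q'$, where $\theta=e^{-1-Cd}$. Normalize $\langle k\rangle_Q=1$. The parabolic Calderón–Zygmund decomposition at height $y\ge1$ gives

$$\int_{Q\cap\{k>y\}}k\le Cy\,|Q\cap\{k>\theta y\}|.$$

Multiply by $\epsilon y^{\epsilon-1}$, where $0<\epsilon\le1$, and integrate over $1<y<L$. This gives

$$\int_Qk\min(k,L)^\epsilon\le|Q|+C\epsilon\theta^{-2}\int_Qk\min(k,L)^\epsilon.$$

Taking $\epsilon=c\theta^2$ and letting $L\to\infty$ gives a reverse Hölder inequality with exponent $1+\epsilon$. Since $d>d_0$, the conjugate exponent is at most $e^{Cd}$.

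Now suppose that $\log p>C(\sqrt\delta+\delta)$. Choose $d>\delta$ with $\log p>C(\sqrt d+d)$. The above proves (ii) for all cubes of radius at most $(d-\delta)^{1/\gamma}\rho$. Larger cubes split into boundedly many such cubes. ∎

## 6. Proof of Theorem 3

As in [CFK, FKP], we build the operator from a measure on the line. We work in the variables $(x_1,\lambda)$, write $x$ for $x_1$, and extend $A$ by the identity in the other directions.

### 6.1. From measures to operators

Let $I$ range over the $4$-adic intervals of length at most $1$. Let $g_I$ take the values $0,1,-1,0$ on the four quarters of $I$ and vanish elsewhere. Let $P_I$ be the set of the three interior division points. Given $0\le\epsilon_I\le\epsilon$, where $\epsilon$ is at most a small absolute constant $\epsilon_*$, let $\mu$ be the weak limit

$$\mu=\prod_I(1+\epsilon_Ig_I)\,dx=dx+\sum_I\epsilon_I\mu_Ig_I\,dx,\qquad\mu_I=\frac{\mu(I)}{|I|}.$$

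Passing to an outer quarter does not change $\mu_I$. Hence adjacent $4$-adic intervals of equal length have masses in ratio at most $(1+\epsilon)/(1-\epsilon)$. So $\mu$ is doubling with an absolute constant.

Fix an even $0\le\varphi\in C_c^\infty(-1,1)$ with integral $1$. In this section $\varphi_\lambda=\lambda^{-1}\varphi(\cdot/\lambda)$. Put $V=\varphi_\lambda*\mu$ and

$$\chi_I(x,\lambda)=\min(1,|I|/\lambda)^{3/2}\,1_{\{\operatorname{dist}(x,P_I)<\lambda\}}.$$

For $\psi\in C_c^\infty(-1,1)$ with integral zero, we claim that

$$\mu_I|\psi_\lambda*g_I|\le C_\psi V\chi_I,\qquad\sum_I\chi_I\le C\min(1,\lambda^{-1/2}).\tag{6.1}$$

Indeed, $\psi_\lambda*g_I(x)$ vanishes unless $\operatorname{dist}(x,P_I)<\lambda$. It is bounded by $C\min(1,|I|/\lambda)^2$, since $\int g_I=0$. Suppose that $\operatorname{dist}(x,P_I)<\lambda$.

- If $|I|\ge\lambda$, then $\mu_I\approx V$. This holds by doubling, because all smaller $4$-adic intervals adjoining $P_I$ have the density of a child of $I$.
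- If $|I|<\lambda$, comparison with an ancestor of length about $\lambda$ gives $\mu_I\le C(\lambda/|I|)^{1/2}V$.

This proves the first bound. For the second, the sets $P_I$ with $|I|\ge\lambda$ are disjoint and lie on a grid of mesh at least $\lambda/4$, so boundedly many of them contribute. Each generation of length $\ell<\lambda$ contributes at most $C(\ell/\lambda)^{1/2}$.

We also record a Carleson estimate. Let $J$ be an interval of radius $r$. Then

$$\int_J\int_0^r\chi_I\,\frac{d\lambda\,dx}\lambda\le C\min(|I|,r),\tag{6.2}$$

and the integral vanishes unless $P_I$ meets $2J$. Boundedly many such $I$ have $|I|>r$, and the others lie in $3J$.

Now put

$$u=\lambda V,\qquad F=\big((x\varphi)_\lambda*\mu,\ V\big),\qquad D=F-\nabla u.$$

Since $\lambda\partial_\lambda\varphi_\lambda=-((x\varphi)')_\lambda$, we have $\operatorname{div}F=0$. The components of $D$ and of $\nabla u-Ve_2$ are convolutions of $\mu$ with dilated kernels of integral zero. By (6.1),

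$$\nabla u=V(e_2+O(\epsilon)),\qquad D=\sum_ID_I,\qquad|D_I|\le C\epsilon_IV\chi_I.$$

With $e=\nabla u/|\nabla u|$ and $d=D/|\nabla u|$, define

$$A=I+d\otimes e+e\otimes d-(d\cdot e)\,e\otimes e.\tag{6.3}$$

Then $A$ is symmetric, $A\nabla u=F$, and $|A-I|\le3|d|\le1/2$.

For $\lambda\le1$ we have $V\le C\lambda^{-1/4}$. So $u$ is a positive solution with locally finite energy and zero trace. Since $F_2(\cdot,\lambda)\to\mu$ weakly, its flux $\omega_u$ is the product of $\mu$ with Lebesgue measure in the other variables.

By Lemmas 2.4 and 2.3, $u/G$ has a finite positive limit $L$ at each point $z\in Q_{\rho/64}(z_0)$. Positivity of the flux (Lemma 2.5) then gives

$$(L-o(1))\,\omega\le\omega_u\le(L+o(1))\,\omega\quad\text{on }Q_r(z),\text{ as }r\to0.\tag{6.4}$$

### 6.2. Proof of (a)

Fix $N\ge1$. On $[0,1)$ put

$$\Pi=\prod_{|I|>4^{-N}}(1+\epsilon g_I),\qquad E=\{\Pi>1\}.$$

Since $\Pi(x)\Pi(1-x)\le1$ almost everywhere, $0<|E|\le1/2$.

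Define *starting intervals* recursively. All integer unit intervals are starting. If $I$ is starting, then so are those of its $N$th generation descendants that correspond to $E$ under the affine map $[0,1)\to I$. Put $\epsilon_I=\epsilon$ for the descendants of generations $0,\dots,N-1$ of starting intervals, and $\epsilon_I=0$ otherwise.

Since $|E|\le1/2$, the intervals with $\epsilon_I\ne0$ inside any $4$-adic interval $J$ have total length at most $3N|J|$. By (6.1), $|A-I|^2\le C\sum\epsilon_I^2\chi_I$. So (6.2) and Fubini's theorem give

$$\delta_2\le C_1N\epsilon^2.$$

Within a unit interval, the starting intervals of stage $j$ have total $\mu$-mass $(\int_E\Pi)^j$, which tends to $0$. Hence $\mu=w\,dx$. On every starting interval $I$, Jensen's inequality on its $N$th generation descendants gives

$$\mathcal E(w;I)\ge-\int_0^1\log\Pi=-\frac N4\log(1-\epsilon^2)\ge\frac{N\epsilon^2}4.\tag{6.5}$$

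By self-similarity,

$$\big\langle(w/\mu_I)^{p'}\big\rangle_I=\Big(\int_{[0,1)\setminus E}\Pi^{p'}\Big)\sum_{j\ge0}\Big(\int_E\Pi^{p'}\Big)^j.$$

Thus $w\notin L^{p'}(I)$ whenever $\int_E\Pi^{p'}\ge1$. We now choose the parameters.

*Case $\delta\le C_1\epsilon_*^2$.* Take $N=1$ and $\epsilon=\sqrt{\delta/C_1}$. If $\log p\le\epsilon/2$, then $p'\ge2/\epsilon$, and so

$$\int_E\Pi^{p'}=\tfrac14(1+\epsilon)^{p'}\ge1.$$

*Case $\delta>C_1\epsilon_*^2$.* Take $\epsilon=\epsilon_*$ and $N=\lfloor\delta/(C_1\epsilon_*^2)\rfloor$. By independence of the $4$-adic digits,

$$\int_0^1\Pi^q=\ell(q)^N,\qquad\ell(q)=\tfrac14\big(2+(1+\epsilon)^q+(1-\epsilon)^q\big).$$

The function $\ell$ is convex, with $\ell(1)=1$, $\ell'(1)\ge\epsilon^2/4$ and $\ell(1/2)\le1-\epsilon^2/16$. Put $y=N\epsilon^2/16$. Since $\Pi^{p'}\le\Pi^{1/2}$ outside $E$,

$$\int_E\Pi^{p'}\ge\ell(p')^N-\ell(\tfrac12)^N\ge1+\frac y{p-1}-e^{-y}.$$

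This is at least $1$ if $\log p\le y$, because $e^y-1\le ye^y$.

In both cases $\delta_2\le\delta$ and $N\epsilon^2\approx\delta$. Moreover, $w\notin L^{p'}(I)$ for every starting $I$ when $\log p\le c(\sqrt\delta+\delta)$. Choose a nested sequence of starting intervals, and let the $x_1$-coordinate of $z_0$ be their limit. Take parabolic cubes shrinking to $z_0$ with these intervals as $x_1$-sides. Then (6.4) and (6.5) prove (a). ∎

### 6.3. Proof of (b)

Take $\epsilon_I=\epsilon(m+1)^{-1/2}$ for $|I|=4^{-m}$. Under $\mu$ the $4$-adic digits are independent, and $\sum_m\epsilon^2/(m+1)=\infty$. So $\mu$ is singular, by Kakutani's theorem on product measures. We modify $u$ and $F$ to concentrate most of $D$ on thin layers.

Let $0\le\vartheta\le1$ be smooth, equal to $0$ on $(0,1/2]$ and to $1$ on $[1,\infty)$. Put

$$D'=\sum_I\vartheta(\lambda/|I|^2)D_I,\qquad\chi'=\sum_I\chi_I1_{\{\lambda<|I|^2\}}.$$

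The field $D'$ is smooth and periodic in $x$. On the $j$th layer $2^{-j}<\lambda<2^{1-j}$, $j\ge1$, we have

$$|D'|\le C\epsilon j^{-1/2}V,\qquad|D-D'|\le C\epsilon V\chi'.$$

For the terms of $\chi'$, (6.2) holds with $\min(|I|^2,r)$ on the right. Since $\sum_{I\subset3J}|I|^2\le Cr$, we get $\mathcal C(\chi')\le C$.

Divide the $j$th layer into $N_j$ equal sublayers. Let $S$ be the union, over all $j$, of the lowest fraction $j^{-1/2}$ of each sublayer. Let $\theta(\lambda)$ be the locally Lipschitz function that vanishes for $\lambda\ge1$ and at the endpoints of all sublayers, and has derivative $1-\sqrt j\,1_S$ on the $j$th layer. Choose $N_j$ so large that

$$|\theta|\big(|\nabla D'|+|D'|/\lambda\big)\le\epsilon\lambda V.$$

Set

$$\tilde u=u+\theta D_2',\qquad\tilde F=F+(-\partial_\lambda,\partial_x)(\theta D_1').$$

Then $\operatorname{div}\tilde F=0$, $\tilde u\approx u$, $\nabla\tilde u=V(e_2+O(\epsilon))$, and $\tilde F_2(\cdot,\lambda)\to\mu$ weakly. On the $j$th layer,

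$$\tilde F-\nabla\tilde u=(D-D')+\sqrt j\,1_SD'+O(\epsilon\lambda V).$$

Define $A$ by (6.3), using $\tilde u$ and $\tilde F$. The proof of (6.4) applies unchanged, so $\omega$ is singular on $Q_{\rho/64}(z_0)$. Moreover,

$$|A-I|\le C\epsilon\big(1_S+\chi'+\min(\lambda,\lambda^{-1/2})\big).$$

The average $\langle1_S\rangle_{W_r(z)}$ vanishes for $r\ge1$ and is at most $C(1+\log(1/r))^{-1/2}$ for $r<1$. Using Jensen's inequality for the other two terms, we obtain

$$\mathcal C\big(\langle|A-I|^q\rangle_W^{1/q}\big)\le C_q\epsilon^2\Big(1+\int_0^1\big(1+\log\tfrac1r\big)^{-1/q}\,\frac{dr}r\Big).$$

The integral is finite for $q<1$. Taking $\epsilon$ small completes the proof. ∎

## References

[Ar] D. G. Aronson, *Non-negative solutions of linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa 22 (1968).

[AS] D. G. Aronson, J. Serrin, *Local behavior of solutions of quasilinear parabolic equations*, Arch. Rational Mech. Anal. 25 (1967).

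[BES1] S. Bortz, M. Egert, O. Saari, *A stability result for parabolic measures of operators with singular drifts*, arXiv:2412.09301.

[BES2] S. Bortz, M. Egert, O. Saari, *Carleson conditions for weights: the quantitative small constant case*, Nonlinear Anal. (2025); arXiv:2107.14217.

[BTZ] S. Bortz, T. Toro, Z. Zhao, *Elliptic measures for Dahlberg–Kenig–Pipher operators: asymptotically optimal estimates*, arXiv:2105.12200.

[CF] R. Coifman, C. Fefferman, *Weighted norm inequalities for maximal functions and singular integrals*, Studia Math. 51 (1974).

[CFK] L. Caffarelli, E. Fabes, C. Kenig, *Completely singular elliptic-harmonic measures*, Indiana Univ. Math. J. 30 (1981).

[DH] M. Dindoš, S. Hwang, *The Dirichlet boundary problem for second order parabolic operators satisfying Carleson condition*, arXiv:1402.0036.

[DK] H. Dong, S. Kim, *On $C^1$, $C^2$, and weak type-(1,1) estimates for linear elliptic operators*, Comm. Partial Differential Equations 42 (2017).

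[DLM1] G. David, L. Li, S. Mayboroda, *Carleson measure estimates for the Green function*, Arch. Ration. Mech. Anal. 243 (2022).

[DLM2] G. David, L. Li, S. Mayboroda, *Small $A_\infty$ results for Dahlberg–Kenig–Pipher operators in sets with uniformly rectifiable boundaries*, arXiv:2207.13602.

[DPP] M. Dindoš, S. Petermichl, J. Pipher, *BMO solvability and the $A_\infty$ condition for second order parabolic operators*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017).

[DS] D. De Silva, O. Savin, *A short proof of boundary Harnack principle*, J. Differential Equations 269 (2020).

[Fe] J. Feneuil, *The Green function with pole at infinity applied to the study of the elliptic measure*, arXiv:2010.04034.

[FKP] R. Fefferman, C. Kenig, J. Pipher, *The theory of weights and the Dirichlet problem for elliptic equations*, Ann. of Math. 134 (1991).

[FS] E. Fabes, M. Safonov, *Behavior near the boundary of positive solutions of second order parabolic equations*, J. Fourier Anal. Appl. 3 (1997).

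[HL] S. Hofmann, J. L. Lewis, *The Dirichlet problem for parabolic operators with singular drift terms*, Mem. Amer. Math. Soc. 151 (2001).
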